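\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\res}{\mathsf{res}}

\title[Sheaves on Fano threefolds and K3 surfaces of genus 9]{Short proofs of Mattei's theorems on sheaves on Fano threefolds and K3 surfaces of genus $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

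\begin{document}

\begin{abstract}
Mattei showed that restriction from a prime Fano threefold $X$ of genus $9$ to a K3 section $S$ maps $\cM_X(2,1,7)$ onto a Lagrangian subvariety of $\cM_S[2,1,3]$ with finitely many double points. He also showed that varying $X$ gives a rational fibration, which becomes regular after one flop, and that there is no further birational model. We give shorter proofs of these results. Those on restriction follow from one formula for an $\Ext$ group. The others follow from slope arguments on $S$ and the contraction theorem, without relative moduli spaces or Bridgeland stability.
\end{abstract}

\maketitle

\section{Introduction}

Consider a prime Fano threefold $X$ of genus $9$ and a very general hyperplane section $S\subset X$, which is a K3 surface. Tyurin observed that restriction to $S$ sends moduli spaces of bundles on $X$ with vanishing obstruction spaces to Lagrangian subvarieties (see \cite{Bea}). We are concerned with the moduli spaces $\cM_X=\cM_X(2,1,7)$ and $\cM_S=\cM_S[2,1,3]$ of stable sheaves of rank $2$ with $c_1=1$ and $c_2=7$. Brambilla and Faenzi \cite{BF9} identified $\cM_X$ with a blow-up of $\Pic^2(\Gamma)$, where $\Gamma$ is the plane quartic dual to $X$. Starting from their work, Mattei \cite{Mat} proved the four theorems below.

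\begin{theorem}[= Corollary \ref{inj} and Theorem \ref{image}]\label{A}
The restriction map $\res\colon\cM_X\to\cM_S$ is injective on the open set $\cM_X^o$ of globally generated sheaves. For $X$ and $S$ general, its image is a Lagrangian subvariety with finitely many singular points, and each of these has exactly two preimages.
\end{theorem}

The proof in \cite{Mat} uses projective duality for the first assertion. For the second it uses a case analysis of Chern classes and a computation of derived restrictions to lines. We replace these arguments by the formula
\[
\Ext^1\bigl(F,G(-1)\bigr)\simeq\Hom\bigl(C_F(1),\,G^{**}/G\bigr)\qquad(F,G\in\cM_X),
\]
where $C_F$ is the cokernel of $H^0(F)\otimes\cO_X\to F$. It extends a vanishing argument of \cite[Lem.~3.3]{BFacm} to sheaves that are neither globally generated nor locally free. The relevance of this $\Ext$ group, and of pairs of incident lines, was already seen in \cite{Mat}.

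Now fix $S$ and let $X$ vary. The dual of $S$ is a quartic surface $(S',H')$ with a Brauer class $\alpha$. It carries a twisted Beauville--Mukai system $\pi\colon\cM_{(S',\alpha)}\to|H'|$, with smooth fibres $\Pic^2(\Gamma)$.

\begin{theorem}[= Theorem \ref{fibration}]\label{B}
The smooth threefolds $X\supset S$ form a family over an open subset of $\PP^3$. There is a rational Lagrangian fibration $\cM_S\dashrightarrow\PP^3$ whose fibre over a general point $[X]$ is $\cM_X^o$.
\end{theorem}

\begin{theorem}[= Theorem \ref{fibration}]\label{C}
This $\PP^3$ is naturally $|H'|$, and there is a birational map $\cM_S\dashrightarrow\cM_{(S',\alpha)}$ over it.
\end{theorem}

\begin{theorem}[= Proposition \ref{flop} and Theorem \ref{models}]\label{D}
The only smooth projective $K$-trivial birational models of $\cM_S$ are $\cM_S$ and $\cM_{(S',\alpha)}\simeq\cM_S[5,2,6]$. They are not isomorphic, and they are related by a flop along a $\PP^2$-bundle over $S$.
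\end{theorem}

In \cite{Mat} the birational map is assembled from the moduli spaces of all the threefolds, and Theorem \ref{D} comes from a computation of Bridgeland walls and the theory of \cite{BM}. We construct the map on $S$ alone, as a reflection followed by a Fourier--Mukai transform. The reflection and its study are due to Yoshioka \cite{Y97,Y99} (see also \cite{Mar}), and we prove the special case needed. Our treatment of the transform is in the spirit of \cite{YFM,Saw}. Once it is known to be an isomorphism, the contraction theorem gives the flop and the movable cone. We use no result of \cite{Mat}, and we do not recompute the coordinates of the cones found there.

\subsection*{Notations and conventions}
The ground field is $\mathbb C$. Chern classes are written as integers, the slope is $c_1/\rk$, and $F_S$ is the restriction of $F$ to $S$. We often use Zariski's main theorem in the following form: a proper bijective morphism from a reduced scheme to a normal variety is an isomorphism.

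\section{Preliminaries}

\subsection{The Fano threefolds of genus $9$}\label{fano}
Let $V$ be a symplectic vector space of dimension $6$, and let $\Sigma\subset\PP V_{14}$ be its Lagrangian Grassmannian. Write $\cU$ for the tautological subbundle and $Q=V/\cU\simeq\cU^*$, and use the same letters for their restrictions. We have $X=\Sigma\cap\PP V_{11}$ and $S=\Sigma\cap\PP V_{10}$, with $V_{10}\subset V_{11}$ and $-K_X=H$. We always assume that $S$ is smooth with $\Pic S=\mathbb ZH$. In particular, $S$ contains no line.

On both $X$ and $S$, the bundle $Q$ is $\mu$-stable and $H^0(\cU)=H^1(\cU)=0$ \cite[Lem.~3.1]{BF9}. Hence $H^0(Q)=V$. A line $L\subset\Sigma$ consists of the Lagrangian subspaces containing an isotropic plane $A_L\subset V$, so a section $s\in V$ vanishes on $L$ if and only if $s\in A_L$.

The Hilbert scheme of lines on $X$ is a curve, smooth for general $X$, and each line meets finitely many others \cite[\S4.2]{IP}.

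\subsection{Moduli spaces of sheaves}
For coprime rank and $c_1$, semistability is the same as $\mu$-stability. On $S$ we use Mukai vectors, with pairing
\[
\langle(r,c,s),(r',c',s')\rangle=16cc'-rs'-r's,
\]
so that $\chi(A,B)=-\langle v(A),v(B)\rangle$. A simple object has $v^2\geq-2$. We have $v(Q)=(3,1,3)$ and $v(Q)^2=-2$, so $\Ext^1_S(Q,Q)=0$.

The spaces $\cM_S=\cM_S[2,1,3]$ and $\cN:=\cM_S[5,2,6]$ are fine moduli spaces. They are projective hyperk\"ahler sixfolds of Picard number $2$, since their second cohomology is $v^\perp$ \cite{Y99}.

\subsection{A technical lemma}
\begin{lemma}\label{split}
On a smooth projective variety, let $B$ be a (possibly twisted) vector bundle and let $T$ be a sheaf supported in codimension at least $2$. Then $\Hom(T,B)=\Ext^1(T,B)=0$. Consequently, an extension of $E$ by $B$ splits as soon as it splits over a subsheaf $E'\subset E$ with $E/E'$ supported in codimension at least $2$.
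\end{lemma}

\begin{proof}
The vanishing follows from Serre duality. It makes $\Ext^1(E,B)\to\Ext^1(E',B)$ injective.
\end{proof}

\subsection{Projective duality}\label{hpd}
The dual variety $\Sigma^\vee$ is a quartic hypersurface. Put $\Gamma=\Sigma^\vee\cap\PP V_{11}^\perp$ and $S'=\Sigma^\vee\cap\PP V_{10}^\perp$. We use the following facts from \cite[\S3]{IR}, \cite[\S6.3]{Kuz} and \cite[\S3]{BF9}, for $S$ general.

\begin{itemize}
\item The surface $S'$ is smooth and is the moduli space $\cM_S[2,1,4]$, whose points are vector bundles $E_y$. The twisted universal bundle $\cE$ on $S\times S'$ defines an equivalence $\Phi\colon D^b(S',\alpha)\to D^b(S)$ with $\Phi(\cO_y)=E_y$ and $\Phi(\cE_x^*)=\cO_x[-2]$.
\item For $X$ and $\Gamma$ smooth, $\Gamma$ is the fine moduli space $\cM_X(2,1,6)$, and the inclusion $i\colon\Gamma\to S'$ is restriction of bundles. The universal bundle defines a functor $\phi\colon D^b(\Gamma)\to D^b(X)$, with right adjoint $\phi^!$.
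\end{itemize}

For a suitable trivialization of $\alpha|_\Gamma$, the two universal bundles agree on $S\times\Gamma$. Base change then gives
\begin{equation}\label{bc}
\Phi(i_*L)\simeq\phi(L)\otimes^{\mathbf L}\cO_S\qquad(L\in\Pic\Gamma).
\end{equation}

\section{The restriction of $\cM_X(2,1,7)$}

Our input on the threefold is the same as that of \cite{Mat}. It is taken from \cite[Prop.~3.4 and 3.6]{BF7} and \cite[Lem.~4.3, Lem.~5.2, Thm.~5.1]{BF9}, and does not involve $S$.

\begin{theorem}[Brambilla--Faenzi]\label{BF}
Let $F\in\cM_X$, and let $I_F$ be the image of $H^0(F)\otimes\cO_X\to F$.
\begin{enumerate}
\item We have $H^2(F)=0$ and $H^1(F(-1))=0$.
\item The sheaf $F^{**}$ is locally free. If $F\neq F^{**}$, then $F^{**}/F\simeq\cO_{M_F}$ for a line $M_F$.
\item If $I_F\neq F$, then $F/I_F\simeq\cO_{L_F}(-1)$ for a line $L_F$, and $I_F\simeq Q/s\cO_X$ for some nonzero $s\in V$.
\item The functor $\phi^!$ exhibits $\cM_X$ as the blow-up of $\Pic^2(\Gamma)$ along a copy of the Hilbert scheme of lines, with exceptional divisor $\cM_X\smallsetminus\cM_X^o$. There is an exact sequence
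\begin{equation}\label{resol}
0\to Q\to\phi\phi^!F\to F\to0.
\end{equation}
\end{enumerate}
\end{theorem}

We first check that restriction preserves stability. Put $B=F^{**}$, so that $B^*=B(-1)$. By (1) and (2), $H^1(B(-2))\simeq H^2(B)^*=0$. Since $H^0(B(-1))=0$, we get $H^0(B_S(-1))=0$, so $B_S$ is $\mu$-stable. The sheaf $F_S$ equals $B_S$ if $F$ is locally free. Otherwise it is the kernel of a surjection $B_S\to\cO_{M_F\cap S}$. Thus $F_S$ is $\mu$-stable, and we obtain the morphism $\res\colon\cM_X\to\cM_S$.

For $F,G\in\cM_X$, the sequence $0\to G(-1)\to G\to G_S\to0$ and adjunction give an exact sequence
\begin{equation}\label{les}
\Hom(F,G)\to\Hom(F_S,G_S)\to\Ext^1(F,G(-1))\to\Ext^1(F,G)\to\Ext^1(F_S,G_S).
\end{equation}
Its middle term controls both the fibres and the differential of $\res$.

\subsection{Globally generated sheaves}

\begin{proposition}\label{key}
For $F,G\in\cM_X$ and $C_F=F/I_F$, we have
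\[
\Ext^1(F,G(-1))\simeq\Hom\bigl(C_F(1),G^{**}/G\bigr).
\]
This group is nonzero if and only if $L_F$ and $M_G$ both exist and are equal.
\end{proposition}

\begin{proof}
Consider the sequence $0\to K\to H^0(F)\otimes\cO_X\to I_F\to0$. We have $H^0(K)=0$ and $c_1(K)=-1$. Moreover $\rk K\geq3$, because $h^0(F)\geq\chi(F)=5$.

We claim that $\Hom(K,G(-1))=0$. A nonzero map has a torsion-free image $J$ with $c_1(J)\leq-1$, by stability, and a kernel $K'\neq0$. The quotient $T=(H^0(F)\otimes\cO_X)/K'$ is an extension of $I_F$ by $J$. So it is torsion-free and globally generated, with $c_1(T)\leq0$. Then $r=\rk T$ general sections give an injection $\cO_X^r\to T$ which is bijective in codimension one, and $\cO_X^r\subset T\subset T^{**}=\cO_X^r$. Hence $T$ is trivial, and so is $K'$. This contradicts $H^0(K)=0$.

Since $H^0(G(-1))=H^1(G(-1))=0$, the claim gives $\Hom(I_F,G(-1))=\Ext^1(I_F,G(-1))=0$. Therefore
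\[
\Ext^1(F,G(-1))\simeq\Ext^1(C_F,G(-1))\simeq\Hom\bigl(C_F,(G^{**}/G)(-1)\bigr),
\]
where the second isomorphism is Lemma \ref{split} applied to $G^{**}(-1)$. Finally, $C_F(1)$ is $0$ or $\cO_{L_F}$, and $G^{**}/G$ is $0$ or $\cO_{M_G}$.
\end{proof}

\begin{corollary}\label{inj}
If $F\not\simeq G$ and $F_S\simeq G_S$, then the lines $L_F,M_F,L_G,M_G$ all exist, and $L_F=M_G$, $L_G=M_F$. In particular, $\res$ is injective on $\cM_X^o$.
\end{corollary}

\begin{proof}
Stability gives $\Hom(F,G)=0$, so $\Ext^1(F,G(-1))\neq0$ by \eqref{les}. Apply Proposition \ref{key}, then exchange $F$ and $G$.
\end{proof}

\subsection{The double points}

\begin{theorem}\label{image}
For $X$ and $S$ general, $\res$ is a Lagrangian immersion. Its image has finitely many singular points, and each has exactly two preimages.
\end{theorem}

\begin{proof}
By Theorem \ref{BF}(4), $\cM_X$ is a smooth irreducible threefold. For $F\in\cM_X$, Serre duality gives $\Ext^3(F,F)=0$ and $2\chi(F,F)=\chi(F_S,F_S)=-4$. As $\ext^1(F,F)=3$, it follows that
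\[
\Ext^1(F,F(-1))\simeq\Ext^2(F,F)^*=0.
\]
By \eqref{les}, the differential of $\res$ is injective. Its image is Lagrangian by Tyurin's argument: on restricted classes, Mukai's form $\operatorname{tr}(a\circ b)$ factors through $\Ext^2(F,F)=0$. By Proposition \ref{key}, the same vanishing gives $L_F\neq M_F$ whenever both lines exist.

If three distinct sheaves $F,G,G'$ had the same restriction, Corollary \ref{inj} would give
\[
L_F=M_G=L_{G'}=M_F,
\]
which is impossible. So every fibre has at most two points. Since $\res$ is finite and unramified, it is an embedding near any fibre with one point. Thus each singular point of the image has exactly two preimages.

It remains to prove finiteness. Let $F\not\simeq G$ have the same restriction. The point where $F_S\simeq G_S$ is not locally free is $M_F\cap S=M_G\cap S=L_F\cap S$. Hence the distinct lines $L_F$ and $M_F$ meet at a point of $S$. By \S\ref{fano}, pairs of distinct incident lines form a family of dimension at most one. Only finitely many such pairs meet on a general hyperplane section.

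Finally, the pair $(L_F,M_F)$ determines $F$. Write $I_F=Q/s\cO_X$. We have $I_F^{**}=F^{**}$, and $I_F^{**}/I_F$ is an extension of $\cO_{M_F}$ by $\cO_{L_F}(-1)$. So $I_F$ is not locally free at any point of either line, and $s$ vanishes on both. Thus $s$ spans $A_{L_F}\cap A_{M_F}$, which determines $I_F$. Then $F/I_F$ is the largest subsheaf of $I_F^{**}/I_F$ supported on $L_F$.
\end{proof}

\section{The Lagrangian fibration}

From now on $S$ is a very general linear section of $\Sigma$.

\subsection{Reflection in the tautological bundle}
In this subsection all sheaves live on $S$. The first lemma is a case of \cite[Lem.~2.1]{Y97}.

\begin{lemma}\label{refl}
For $N\in\cN$, every nonzero map $Q\to N$ is injective, with cokernel in $\cM_S$. For $E\in\cM_S$, every nonsplit extension $0\to Q\to N\to E\to0$ has $N\in\cN$.
\end{lemma}

\begin{proof}
The image of a nonzero map $Q\to N$ has slope in $[1/3,2/5)$, hence rank $3$. So the map is injective. A subsheaf of the cokernel with rank at most $1$ and $c_1\geq1$ would have a preimage in $N$ with rank at most $4$ and $c_1\geq2$, contradicting stability. A subsheaf of finite length would lift to $N$ by Lemma \ref{split}. So the cokernel is torsion-free and $\mu$-stable.

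Conversely, suppose that an extension $N$ is not $\mu$-stable. It contains a $\mu$-stable sheaf $A$ of rank at most $4$ and slope at least $2/5$, hence at least $1/2$. Since $\Hom(A,Q)=0$, the map $A\to E$ is nonzero. It is therefore injective with cokernel of finite length, and the extension splits by Lemma \ref{split}.
\end{proof}

Let $Y$ be the reduced projective scheme of pairs $(N,[e])$, with $N\in\cN$ and $0\neq e\in\Hom(Q,N)$. It is the projectivization of the relative $\Ext^2(N,Q)$ over $\cN$. Taking the cokernel of $e$, or forgetting $e$, gives morphisms
\[
\cM_S\xleftarrow{\ p\ }Y\xrightarrow{\ q\ }\cN .
\]
By Lemma \ref{refl}, their fibres are the projective spaces of lines in $\Ext^1(E,Q)$ and in $\Hom(Q,N)$. Stability gives $\Hom(E,Q)=\Hom(N,Q)=0$, and $\chi(E,Q)=-1$, $\chi(Q,N)=1$. So $p$ and $q$ are surjective. Since $\Ext^1(Q,Q)=0$, for $E=p(N,[e])$ we have
\begin{equation}\label{dims}
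\ext^1(E,Q)=1+\hom(Q,E)=\hom(Q,N).
\end{equation}
Define the reduced closed subschemes
\[
Z_1=\{E\in\cM_S:\hom(Q,E)\geq1\},\qquad Z_2=\{N\in\cN:\hom(Q,N)\geq2\}.
\]
Then $p^{-1}(Z_1)=q^{-1}(Z_2)$, and away from this set $p$ and $q$ are bijective. We obtain an isomorphism
\[
g=q\circ p^{-1}\colon\ \cM_S\smallsetminus Z_1\xrightarrow{\ \sim\ }\cN\smallsetminus Z_2 .
\]

\begin{lemma}\label{Z}
No sheaf in $Z_1$ is globally generated. For $k=1,2$, the scheme $Z_k$ is isomorphic to the $\PP^2$-bundle $\Gr(k,\cU)$ over $S$. The two resulting maps $p^{-1}(Z_1)\to S$ coincide.
\end{lemma}

\begin{proof}
Let $Q\to E$ be nonzero, with $E\in\cM_S$. Its image $I$ has slope in $(1/3,1/2]$, hence rank $2$ and $c_1=1$. Its kernel is therefore $\cO_S$, and its cokernel has Mukai vector $(0,0,1)$. So there is an exact sequence
\[
0\to\cO_S\to Q\to E\to\cO_x\to0 .
\]
Since $E$ is torsion-free, its class in $\Ext^1(\cO_x,I)$ is nonzero. This group embeds in $\Ext^2(\cO_x,\cO_S)$ by Lemma \ref{split}. By Serre duality, the composite $H^0(\cO_x)\to H^1(I)\to H^2(\cO_S)$ is then nonzero. Hence $H^0(I)=H^0(E)$, and $E$ is not globally generated. As $Q$ is globally generated, every map $Q\to E$ lands in $I$. It lifts to an endomorphism of $Q$, because $\Ext^1(Q,\cO_S)=H^1(\cU)=0$. Thus $\hom(Q,E)=1$.

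By \eqref{dims} and the snake lemma, the evaluation map of any $N\in q(p^{-1}(E))$ has the same kernel and cokernel as that of $E$. So each $G\in Z_k$ fits into an exact sequence
\begin{equation}\label{eval}
0\to\cO_S\xrightarrow{\sigma}W\otimes Q\to G\to\cO_x\to0,\qquad W=\Hom(Q,G),\quad\dim W=k .
\end{equation}
The tensor $\sigma\in W\otimes V$ has rank $k$. For $k=2$, this is because nonzero maps $Q\to N$ are injective. Moreover,
\[
\Ext^1(\cO_x,\operatorname{coker}\sigma)=\ker\bigl(\Ext^2(\cO_x,\cO_S)\to\Ext^2(\cO_x,W\otimes Q)\bigr)
\]
is one-dimensional if $\sigma(x)=0$, and is zero otherwise. Since $G$ is torsion-free, $\sigma\in W\otimes\cU_x$. So $\sigma$ defines a $k$-dimensional subspace of $\cU_x$, and this subspace together with $x$ determines $G$. As $Z_k$ is reduced and all terms of \eqref{eval} have constant Hilbert polynomial, the construction works in families. It gives an injective morphism $Z_k\to\Gr(k,\cU)$.

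It remains to prove surjectivity. For $0\neq s\in\cU_x$, the sheaf $Q/s\cO_S$ is torsion-free and $\mu$-stable, because $Q$ is $\mu$-stable. The nonsplit extension of $\cO_x$ by this sheaf is torsion-free, and is a point of $Z_1$ mapping to $(x,[s])$. This settles $k=1$. Since $p^{-1}(Z_1)$ has fibres $\PP^1$ over both $Z_1$ and $Z_2$, we get $\dim Z_2=4$, which settles $k=2$.
\end{proof}

\subsection{The Beauville--Mukai system}
The equivalence $\Phi$ shows that $S'$ has Picard number one. As $H'^2=4$, we get $\Pic S'=\mathbb ZH'$, so all curves in $|H'|$ are integral.

Let $\cM_{(S',\alpha)}$ be the moduli space of $\alpha$-twisted sheaves $L$ which are torsion-free of rank one on a curve in $|H'|$ and satisfy $v(\Phi L)=(5,2,6)$. It is a smooth projective sixfold \cite{Ytw}, and the support map $\pi\colon\cM_{(S',\alpha)}\to|H'|$ is a Lagrangian fibration.

A threefold $X\supset S$ and its dual curve $\Gamma\in|H'|$ are both given by the choice of $V_{11}$. This identifies $|H'|$ with $\PP^3=\PP(V_{14}/V_{10})$. Let $\cW\subset\PP^3$ be the dense open set where $X$ and $\Gamma$ are smooth. For $[X]\in\cW$, \eqref{bc} and \eqref{resol} show that line bundles of degree $2$ on $\Gamma$ have the required Mukai vector. Thus $\pi^{-1}([X])=\Pic^2(\Gamma)$, and this is the system considered in \cite{Mat}.

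\begin{proposition}\label{FM}
The functor $\Phi$ induces an isomorphism $\cM_{(S',\alpha)}\simeq\cN$.
\end{proposition}

\begin{proof}
Let $L\in\cM_{(S',\alpha)}$. The derived fibre of $\Phi L$ at $x$ is $R\Gamma(\cE_x\otimes L)$. So $\Phi L$ is a vector bundle provided that $H^1(\cE_x\otimes L)\simeq\Ext^1(L,\cE_x^*)^*$ vanishes for all $x$.

Suppose that $0\to\cE_x^*\to B\to L\to0$ is a nonsplit extension. Nonzero torsion in $B$ would split it over a subsheaf of finite colength in $L$. So $B$ is torsion-free by Lemma \ref{split}. Every $\alpha$-twisted sheaf $C$ has even rank, since
\[
\rk C=\chi(C,\cO_y)=-\langle v(\Phi C),(2,1,4)\rangle .
\]
As $\rk B=2$, nonzero endomorphisms of $B$ are injective, so $B$ is simple. But $v(\Phi B)=(5,2,7)$ has square $-6$, a contradiction.

Suppose next that $\Phi L$ is not $\mu$-stable. As in Lemma \ref{refl}, it contains a $\mu$-stable sheaf $A$ of slope at least $1/2$. Put $C=\Phi^{-1}A$, so that $\Hom(C,\cO_y[j])=\Ext^j(A,E_y)$. This vanishes for $j<0$, so $C$ has no cohomology in positive degrees. For $j=0$ it vanishes unless $A^{**}\simeq E_y$, so $\mathcal H^0(C)$ is supported on at most one point. Since $L$ is pure of dimension one,
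\[
\Hom(A,\Phi L)=\Hom(\mathcal H^0(C),L)=0,
\]
again a contradiction.

Thus $\Phi$ defines an injective morphism $\cM_{(S',\alpha)}\to\cN$ between smooth projective sixfolds. As $\cN$ is irreducible, it is an isomorphism.
\end{proof}

From now on we identify $\cM_{(S',\alpha)}$ with $\cN$.

\begin{theorem}\label{fibration}
The map $g\colon\cM_S\dashrightarrow\cM_{(S',\alpha)}$ is birational, and $\pi\circ g$ is a rational Lagrangian fibration. For every $[X]\in\cW$, restriction identifies $\cM_X^o$ with the fibre of $\pi\circ g\colon\cM_S\smallsetminus Z_1\to\PP^3$ over $[X]$.
\end{theorem}

\begin{proof}
The first sentence follows from Lemma \ref{Z} and Proposition \ref{FM}. Let $F\in\cM_X$. By \eqref{bc}, the restriction of \eqref{resol} to $S$ is an exact sequence
\[
0\to Q\to\Phi(i_*\phi^!F)\to F_S\to0 .
\]
This is a point of $Y$ lying over $F_S\in\cM_S$ and over $\phi^!F\in\Pic^2(\Gamma)\subset\cN$.

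If $F$ is globally generated, so is $F_S$, and $F_S\notin Z_1$ by Lemma \ref{Z}. Otherwise the map $Q\to F$ of Theorem \ref{BF}(3) is nonzero on $S$, and $F_S\in Z_1$. Hence
\begin{equation}\label{equiv}
F\notin\cM_X^o\iff F_S\in Z_1\iff\phi^!F\in Z_2,
\end{equation}
and $g\circ\res=\phi^!$ on $\cM_X^o$. By Theorem \ref{BF}(4) and \eqref{equiv}, $\phi^!$ maps $\cM_X^o$ isomorphically onto $\Pic^2(\Gamma)\smallsetminus Z_2$. Applying $g^{-1}$ gives the result.
\end{proof}

\section{The birational models of $\cM_S$}

Since $Z_1$ and $Z_2$ have codimension two, $g$ identifies the real N\'eron--Severi spaces of $\cM_S$ and $\cN$. Both are two-dimensional. Let $f=\pi^*\cO(1)$.

\subsection{The flop}

\begin{proposition}\label{flop}
There are small contractions $c\colon\cM_S\to\overline\cM$ and $c'\colon\cN\to\overline\cM$, with $c=c'\circ g$, which contract exactly the curves in the fibres of $Z_1\to S$ and $Z_2\to S$ respectively. The map $g$ is the flop of $c$.
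\end{proposition}

\begin{proof}
The map $g$ does not extend to an isomorphism. Indeed, for general $X$ we have $g\circ\res=\phi^!$ on a dense open set, and $\res$ is finite while $\phi^!$ is not. It follows that no class is ample on both $\cM_S$ and $\cN$.

Let $A$ be a very ample divisor on $\cM_S$, and let $A'$ be its transform on $\cN$. The base locus of $|A'|$ lies in $Z_2$. Also $A'$ is not nef, since otherwise a small perturbation of it would be ample on both varieties.

The closed cone of curves of $\cN$ has two boundary rays. One of them, $R_0$, contains the curves contracted by $\pi$. Some of these do not lie in $Z_2$, so $A'\cdot R_0\geq0$. The other ray $R_1$ must then be $A'$-negative. Since $K_{\cN}=0$, the cone and contraction theorems \cite[Thm.~3.7]{KM} apply to the klt pair $(\cN,\varepsilon A')$ and this ray. They give a morphism $c'\colon\cN\to\overline\cM$, onto a normal projective variety, which contracts exactly the curves in $R_1$. Such curves exist, and they all lie in $Z_2$. Let $d$ be the pullback of an ample class on $\overline\cM$.

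We now work on $Z_2$, which has Picard number $2$. By \eqref{equiv}, $\pi(Z_2)$ contains $\cW$, so $\pi(Z_2)=\PP^3$. As $\dim Z_2=4$, it contains curves of $R_0$ as well as curves of $R_1$. Hence $f|_{Z_2}$ and $d|_{Z_2}$ span the two boundary rays of $\Nef(Z_2)$. The pullback of $H$ from $S$ also spans a boundary ray. It is not proportional to $f|_{Z_2}$, because $H^3=0$ and $(f|_{Z_2})^3\neq0$. So it is proportional to $d|_{Z_2}$, and $c'$ contracts exactly the curves in the fibres of $Z_2\to S$.

By the last assertion of Lemma \ref{Z}, $c'\circ q$ is constant on the fibres of $p$. So the image of $Y$ in $\cM_S\times\overline\cM$ maps bijectively onto $\cM_S$, and it is the graph of a morphism $c$ with $c\circ p=c'\circ q$. By the same assertion, $c$ contracts exactly the curves in the fibres of $Z_1\to S$. Finally, $A$ is $c$-ample and $-A'$ is $c'$-ample, so $g$ is the flop of $c$.
\end{proof}

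\subsection{The movable cone}

\begin{theorem}\label{models}
The closed movable cone of $\cM_S$ is $\Nef(\cM_S)\cup\Nef(\cN)$. The varieties $\cM_S$ and $\cN$ are not isomorphic, and every smooth projective $K$-trivial variety birational to them is isomorphic to one of them.
\end{theorem}

\begin{proof}
Let $\gamma$ be Li's morphism from $\cM_S$ to the Donaldson--Uhlenbeck compactification, which is projective \cite[\S8.2]{HL}. It identifies two $\mu$-stable sheaves $E$ if and only if they have the same double dual and the same zero-cycle $[E^{**}/E]$.

If $E\in\cM_S$ is not locally free, then $v(E^{**})=(2,1,3+\ell)$ with $\ell\geq1$, and $v(E^{**})^2\geq-2$ forces $\ell=1$. So the non-locally free sheaves are the kernels of the surjections $E_y\to\cO_x$. They form a divisor, swept out by the curves $\PP^1$ obtained by fixing $(x,y)$. Thus $\gamma$ is birational onto its image and contracts these curves. Let $a$ be the pullback of an ample class by $\gamma$.

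By Proposition \ref{flop}, $\Nef(\cM_S)$ is spanned by $a$ and $d$, and $\Nef(\cN)$ is spanned by $d$ and $f$. The classes $a$ and $d$ are big, whereas $f$ is not. Hence $\cM_S\not\simeq\cN$.

The curves contracted by $\gamma$ cover a divisor, and those contracted by $\pi$ cover $\cN$. A movable class therefore has nonnegative degree on both kinds of curves. These two inequalities define half-planes bounded by $\mathbb Ra$ and $\mathbb Rf$, each containing both nef cones. Their intersection is the cone spanned by $a$ and $f$, which is $\Nef(\cM_S)\cup\Nef(\cN)$.

Let $\cM''$ be a smooth projective $K$-trivial variety birational to $\cM_S$. The two are isomorphic in codimension one \cite[\S3.8]{KM}. The ample cone of $\cM''$ is therefore a nonempty open subset of the movable cone, and it meets the ample cone of $\cM_S$ or of $\cN$. Taking $\operatorname{Proj}$ of the section ring of a common ample class gives $\cM''\simeq\cM_S$ or $\cM''\simeq\cN$.
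\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} A.~Bayer and E.~Macr\`i, MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations, \emph{Invent. Math.} 198 (2014), 505--590.
\bibitem{Bea} A.~Beauville, Vector bundles on Fano threefolds and K3 surfaces, arXiv:1906.03594.
\bibitem{BFacm} M.~C.~Brambilla and D.~Faenzi, Moduli spaces of rank-2 ACM bundles on prime Fano threefolds, \emph{Michigan Math. J.} 60 (2011), 113--148.
\bibitem{BF9} M.~C.~Brambilla and D.~Faenzi, Rank-two stable sheaves with odd determinant on Fano threefolds of genus nine, \emph{Math. Z.} 275 (2013), 185--210.
\bibitem{BF7} M.~C.~Brambilla and D.~Faenzi, Vector bundles on Fano threefolds of genus 7 and Brill--Noether loci, \emph{Internat. J. Math.} 25 (2014), 1450023.
\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
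\bibitem{IR} A.~Iliev and K.~Ranestad, Geometry of the Lagrangian Grassmannian $LG(3,6)$ with applications to Brill--Noether loci, \emph{Michigan Math. J.} 53 (2005), 383--417.
\bibitem{IP} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, Fano varieties, in \emph{Algebraic geometry V}, Springer, 1999.
\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Kuz} A.~Kuznetsov, Hyperplane sections and derived categories, \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 70 (2006), no.~3, 23--128.
\bibitem{Mar} E.~Markman, Brill--Noether duality for moduli spaces of sheaves on K3 surfaces, arXiv:math/9901072.
\bibitem{Mat} D.~Mattei, Moduli spaces of sheaves on Fano threefolds and K3 surfaces of genus 9, \emph{Ann. Inst. Fourier}, doi:10.5802/aif.3680; arXiv:2012.05848.
\bibitem{Saw} J.~Sawon, Lagrangian fibrations on Hilbert schemes of points on K3 surfaces, arXiv:math/0509224.
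\bibitem{Y97} K.~Yoshioka, An application of exceptional bundles to the moduli of stable sheaves on a K3 surface, arXiv:alg-geom/9705027.
\bibitem{Y99} K.~Yoshioka, Some examples of Mukai's reflections on K3 surfaces, \emph{J. Reine Angew. Math.} 515 (1999), 97--123.
\bibitem{YFM} K.~Yoshioka, Some examples of isomorphisms induced by Fourier--Mukai functors, arXiv:math/9902105.
\bibitem{Ytw} K.~Yoshioka, Moduli spaces of twisted sheaves on a projective variety, \emph{Adv. Stud. Pure Math.} 45 (2006), 1--30.
\end{thebibliography}

\end{document}
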